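\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Multi-Stability of Arbitrary Order in Cavity QED with Spin-Orbit Coupled Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many stable steady states can coexist when a spin-orbit coupled Bose-Einstein condensate is held in the two-dimensional lattice of one driven, lossy cavity mode. Earlier work on this system reported three. We prove that, in mean-field theory, there is no upper limit. For every repulsive interaction strength and every integer $K$, an open range of the other parameters supports $K$ stable states with different photon numbers. In each of them the condensate is in the ground state of the lattice that it sustains. The states are nonlinearly stable under the full coupled dynamics, and atomic damping makes them attractors. They appear near a critical pump strength, where scale invariance flattens the effective potential of the photon number. Spin-orbit coupling then imprints on this potential the form factor of the atomic cloud, which we show to change sign infinitely often. Further, the pseudo-spin populations are multi-stable to the same order. For strong repulsion, the photon numbers and the populations are both fixed by the zeros of the Bessel function $J_3$.
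\end{abstract}
\maketitle

\section{Introduction}

In cavity quantum electrodynamics (QED) with ultra-cold atoms, the light shapes the atomic cloud and the cloud shifts the cavity resonance \cite{Ritsch}. This feedback produces optical bistability, which has been observed with cold gases and with a Bose-Einstein condensate (BEC) \cite{Gupta,Brennecke}. Tristability was later found numerically in the lowest Bloch band at nonzero quasi-momentum \cite{Venkatesh}, and in a few-mode model of a two-component BEC with spin-dependent light shifts \cite{DongYePu}. More solutions arise when the atoms are placed in different excited bands \cite{Winterauer}, or in different localized modes of an added incommensurate lattice \cite{Gil}. These studies assess stability by linearization or by simulation. For a condensate that stays in the ground state of a single-mode cavity lattice, we know of no result beyond three stable states.

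Raman lasers, on the other hand, provide a BEC with spin-orbit (SO) coupling \cite{Lin}, and its interplay with a cavity has been studied in several settings \cite{Deng,DongZhou,YasirLiu}. Closest to the present work, Yasir and Gao \cite{YG} considered a SO-coupled BEC in a two-dimensional cavity lattice. From a plane-wave reduction, they reported three stable and two unstable branches of the photon number. This raises two questions: whether such branches are stable solutions of the full equations of motion, and how many of them the system can hold.

In this paper, we show that the Hamiltonian of Ref.~\cite{YG} has multi-stability of every order. We keep all motional modes in the plane and do not eliminate the cavity field. We first construct an exact Lyapunov function, which reduces nonlinear stability to finding the wells of a function of the photon number alone. We then prove that SO coupling creates as many wells as desired, for any fixed repulsion between the atoms. Finally, we obtain the photon number and the spin populations of each state. All results are analytical and concern the mean-field equations.

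The manuscript is arranged as follows. Section~\ref{sec1} gives the model and the stability criterion. Section~\ref{sec2} states and proves the multi-stability of the photon number. Section~\ref{sec3} treats the pseudo-spin populations and the limit of strong repulsion. Section~\ref{sec4} concludes.

\section{System Description and Hamiltonian}\label{sec1}

We consider $N$ bosons of mass $m_a$ with pseudo-spin states $\uparrow,\downarrow$, whose motion along $\hat z$ is frozen. The cavity mode has wave number $k$ and decay rate $\kappa>0$. It is pumped with strength $\eta>0$, and $\Delta$ is the cavity frequency minus the pump frequency. We set $\hbar=1$ and measure lengths in $1/k$ and energies in $k^2/2m_a$. The Hamiltonian is \cite{YG}
\begin{align}
\hat{\mathcal H}={}&\int d\mathbf r\,\hat\psi^\dagger\Big[\mathbf p^2+\alpha p_x\sigma_y+\frac{\delta}{2}\sigma_y+\frac{\Omega}{2}\sigma_z+U_0\hat c^\dagger\hat c\,(\cos^2x+\cos^2y)\Big]\hat\psi\nonumber\\
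&+\frac12\sum_{\sigma,\sigma'}U_{\sigma\sigma'}\int d\mathbf r\,\hat\psi_\sigma^\dagger\hat\psi_{\sigma'}^\dagger\hat\psi_{\sigma'}\hat\psi_\sigma+\Delta\hat c^\dagger\hat c-i\eta(\hat c-\hat c^\dagger).\label{H}
\end{align}
Here $\alpha>0$ is the SO coupling, $\Omega>0$ the Raman coupling and $\delta$ the Raman detuning. The interactions are $U_{\uparrow\uparrow}=U_{\downarrow\downarrow}=U>0$ and $U_{\uparrow\downarrow}=\varepsilon U$, with $0\le\varepsilon\le2$. For $U_0>0$, a shift of origin turns the lattice into $U_0w$, where
\begin{equation}
w=\sin^2x+\sin^2y .
\end{equation}
For $U_0<0$ the lattice is $|U_0|w$ plus a constant, which is absorbed in $\Delta$ and in the condensate phase. We therefore take $U_0>0$.

The sample is periodic and contains $M\times M$ lattice cells, with any $M\ge1$. We write $\langle\cdot\rangle=M^{-2}\int d\mathbf r\,(\cdot)$, normalize the condensate spinor by $\langle|\psi|^2\rangle=1$, and put $g=UN/M^2$. Up to a constant, the mean-field energy per atom at lattice depth $v$ is
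\begin{equation}
E_v[\psi]=\Big\langle|\Pi\psi|^2+vw|\psi|^2+\frac12\psi^\dagger(\delta\sigma_y+\Omega\sigma_z)\psi+\frac g2|\psi|^4+g(\varepsilon-1)|\psi_\uparrow|^2|\psi_\downarrow|^2\Big\rangle,\label{E}
\end{equation}
where $\Pi=(p_x+\alpha\sigma_y/2,\,p_y)$. We denote its minimum by $e(v)$ and call the minimizers ground states. With photon number $n=|c|^2$, the equations of motion are
\begin{align}
\dot c&=-(\kappa+iD)c+\eta,\qquad D=\Delta+NU_0\langle w|\psi|^2\rangle,\label{cav}\\
i\dot\psi&=(1-i\gamma)(H-\mu)\psi,\qquad \mu=\langle\psi^\dagger H\psi\rangle/\langle|\psi|^2\rangle .\label{gp}
\end{align}
Here $H\psi$ is the Gross-Pitaevskii derivative of $E_{U_0n}$ with respect to $\psi^\dagger$. The parameter $\gamma\ge0$ is a number-conserving phenomenological atomic damping \cite{Choi}. The undamped case $\gamma=0$ is included throughout.

A steady state satisfies $H\psi=\mu\psi$ and $n=\eta^2/(\kappa^2+D^2)$. For a plane wave, $D$ depends only on the total atom number. The photon-number equation of Ref.~\cite{YG} is therefore single-valued once $N_\uparrow+N_\downarrow=N$ is imposed. For this reason we work with the full equations (\ref{cav}) and (\ref{gp}).

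Since the phase of $\psi$ is free, steady states come in families. By a \emph{stable state} we mean a nonempty compact set $S$ of steady states with the following property. Given any neighborhood of $S$, every solution that starts close enough to $S$ exists for all $t\ge0$ and stays in that neighborhood. Distances are measured in $H^1\times\mathbb C$, where $H^s$ denotes the Sobolev space, and the initial spinor is taken in $H^2$.

When the cavity follows the atoms instantaneously, there is a well-known conserved energy \cite{Venkatesh,DongYePu}. We need a replacement that holds for every $\kappa$. Writing $c=\sqrt n\,e^{-i\phi}$ in Eq.~(\ref{cav}) gives, for $0<n<\eta^2/\kappa^2$,
\begin{equation}
\dot n=2\eta\sqrt n\,(\cos\phi-\cos\phi_n),\qquad \dot\phi=D-\frac{\eta\sin\phi}{\sqrt n},\qquad \phi_n=\arccos\frac{\kappa\sqrt n}{\eta}.
\end{equation}
We define
\begin{align}
\Gamma(n)&=\int_0^n\sqrt{\eta^2/s-\kappa^2}\,ds,\\
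V(n,\phi)&=2\eta\sqrt n\int_{\phi_n}^{\phi}(\cos\phi_n-\cos s)\,ds=2\kappa n(\phi-\phi_n)-2\eta\sqrt n\,(\sin\phi-\sin\phi_n),\\
L&=NE_{U_0n}[\psi]+\Delta n-\Gamma(n)+V(n,\phi).
\end{align}
Using $\Gamma'=\eta\sin\phi_n/\sqrt n$, one finds
\begin{equation}
\partial_\phi L=-\dot n,\qquad \partial_nL=\dot\phi+2\kappa(\phi-\phi_n).\label{grad}
\end{equation}
Hence, for $0\le\phi\le\pi$,
\begin{equation}
\frac{dL}{dt}=-2\gamma N\langle|(H-\mu)\psi|^2\rangle-4\kappa\eta\sqrt n\,(\phi-\phi_n)(\cos\phi_n-\cos\phi)\le0 .\label{dL}
\end{equation}
In this range of $\phi$, Eq.~(\ref{grad}) shows that the steady states are exactly the critical points of $L$ at fixed norm. Also $V\ge0$, with equality only at $\phi=\phi_n$. Minimizing $L$ over $\psi$ and $\phi$ thus gives the effective potential
\begin{equation}
W(n)=Ne(U_0n)+\Delta n-\Gamma(n).\label{W}
\end{equation}

\medskip\noindent\textbf{Stability criterion.} \emph{Let $I\subset(0,\eta^2/\kappa^2)$ be a closed interval, and suppose that $W_*=\min_IW$ is not attained at an endpoint. Let $S$ consist of all pairs $(\psi,\sqrt n\,e^{-i\phi_n})$ with $n\in I$, $W(n)=W_*$, and $\psi$ a ground state at depth $U_0n$. Then:}

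\emph{(i) $S$ is a stable state for every $\gamma\ge0$.}

\emph{(ii) For $\gamma>0$, all solutions that start near $S$ converge to $S$.}

\emph{(iii) For almost every $(\Delta,\Omega)$ satisfying the hypothesis, all members of $S$ have the same cavity amplitude and the same spin populations.}

\medskip\noindent\emph{Proof.} (i) We use an energy-barrier argument of the type in Ref.~\cite{CL}. Let $X$ be the set of normalized $\psi\in H^1$, $n\in I$ and $\phi\in[0,\pi]$. On $X$ we have $L\ge W_*$, with equality exactly on $S$.

A sequence in $X$ with $L\to W_*$ is bounded in $H^1$, so a subsequence converges weakly. The embedding $H^1\subset L^4$ is compact, so all terms of $L$ converge except possibly $N\langle|\nabla\psi|^2\rangle$, which is lower semicontinuous. The limit therefore lies in $S$, this last term converges too, and the convergence is strong. Thus $S$ is nonempty and compact. It lies in the interior of $X$, so its members are critical points, that is, steady states.

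The same compactness shows that, for each small $r>0$, the infimum of $L$ at distance $r$ from $S$ exceeds $W_*$. By Eq.~(\ref{dL}), a solution that starts close enough to $S$ never reaches distance $r$. It also exists for all times. Indeed, local $H^2$ solutions follow from the usual contraction argument, and the cubic terms are bounded in $H^2$ by $C\|\psi\|_\infty^2\|\psi\|_{H^2}$. On $H^1$-bounded sets one has $\|\psi\|_\infty^2\le C\ln(2+\|\psi\|_{H^2})$ \cite{BG}, so Gronwall's inequality excludes blow-up.

(ii) We first show that $S$ has a neighborhood with no other steady state. Otherwise, steady states with $L>W_*$ accumulate at a point of $S$, in $H^1$ and hence, by their equation, in $H^2$. They solve
\[
(H-\mu)\psi=0,\qquad\langle|\psi|^2\rangle=1,\qquad D=\Gamma'(n).
\]
This is a real-analytic Fredholm system for $(\psi,\mu,n)\in H^2\times\mathbb R^2$. By Lyapunov-Schmidt reduction, its solutions locally form a finite-dimensional real-analytic set. The curve selection lemma \cite{Loj} then gives an analytic arc of steady states that starts in $S$ and has $L>W_*$ elsewhere. But $L$ is constant along an arc of critical points, a contradiction.

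For $\gamma>0$, Eq.~(\ref{gp}) is a semilinear parabolic equation whose linear part has compact resolvent. Its $H^1$-bounded orbits are therefore precompact, and LaSalle's principle applies \cite{Henry}. By Eq.~(\ref{dL}), a limiting orbit has $(H-\mu)\psi=0$ and $\phi=\phi_n$. Then $n$ and $\phi$ are constant, so the orbit is a steady state near $S$, and it lies in $S$.

(iii) Since $L$ is affine in $(\Delta,\Omega)$, its minimum over $X$ is concave in these variables and differentiable almost everywhere. Each member of $S$ supplies the supergradient $\big(n,(N_\uparrow-N_\downarrow)/2\big)$, which is unique at a point of differentiability. $\square$

\section{Multi-Stability of Intra-Cavity Photon Number}\label{sec2}

In a deep lattice each well is nearly parabolic, with depth parameter $\omega=\sqrt{U_0n}$. The relevant one-well problem is
\begin{equation}
\mathcal E[u]=\int_{\mathbb R^2}\Big(|\nabla u|^2+|\xi|^2|u|^2+\frac g2|u|^4\Big)d\xi,\qquad\|u\|=1,\label{one}
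\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. For scalar $u$ it has a unique positive minimizer $f$, which is radial \cite{LSY}. We call the minimum $e_g$. The minimizer solves
\begin{equation}
Af=0,\qquad A=-\nabla^2+|\xi|^2+gf^2-\mu_g,\qquad \mu_g=e_g+\frac g2\int f^4 .\label{A}
\end{equation}
By standard elliptic theory, $f$ is real-analytic and decays, with all its derivatives, faster than any exponential. The operator $A$ has discrete spectrum. Since $f>0$, zero is its simple lowest eigenvalue, followed by a gap $\Lambda>0$. We define the form factor of the cloud and the critical pump strength by
\begin{equation}
F(q)=\int f^2e^{iq\xi_1}\,d\xi,\qquad \eta_c=\tfrac12Ne_g\sqrt{U_0}.
\end{equation}
The function $F$ is entire, is real on the real axis, and has $F(0)=1$.

The role of $\eta_c$ can be seen for exactly parabolic wells with $\alpha=0$ and $\varepsilon=1$. In two dimensions, contact interactions respect scale invariance \cite{PR}, so $e=\omega e_g+\text{const}$ and $D=\Delta+\eta_c/\sqrt n$. The steady-state condition on the ground-state branch becomes
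\begin{equation}
\kappa^2n+(\Delta\sqrt n+\eta_c)^2=\eta^2 .
\end{equation}
A single-particle version of this equation appears in Ref.~\cite{Winterauer}. It has at most two solutions. However, for $\eta=\eta_c$, and with the $\kappa$ and $\Delta$ terms neglected, every $n$ solves it. The potential $W$ is then flat, and its shape is decided by whatever breaks the scale invariance.

SO coupling does so, because it introduces the length $1/\alpha$. It dominates the other corrections when the following quantity is small:
\begin{equation}
\theta=\frac{\alpha}{\Omega}+\frac{\Omega}{\alpha^2}+\frac{\alpha^2}{\Omega}\left[|\varepsilon-1|+\Big|\frac{\eta}{\eta_c}-1\Big|+\frac{\alpha^2|\Delta|}{NU_0}+\Big(\frac{\alpha^2\kappa}{NU_0}\Big)^2\right].\label{theta}
\end{equation}

\medskip\noindent\textbf{Main result.} \emph{Fix any $g>0$. Then $|F|$ has infinitely many strict local maxima on $q>0$. Choose any $K$ of them, $q_1<\dots<q_K$. There is $\theta_0>0$, depending only on $g$ and the chosen maxima, with the following property. Whenever $|\delta|\le\Omega$ and $\theta<\theta_0$, Eqs.~(\ref{cav}) and (\ref{gp}) have $K$ disjoint stable states $S_1,\dots,S_K$. In $S_m$ the condensate is in a ground state of its own lattice, and the photon number is}
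\begin{equation}
n_m=\frac{\alpha^4}{U_0q_m^4}\,[1+o(1)]\qquad(\theta\to0).\label{nm}
\end{equation}
\emph{This holds for all $M\ge1$ and $\gamma\ge0$. For $\gamma>0$, each $S_m$ is an attractor.}

\medskip
The hypothesis can be met for any given $\kappa$ and $\Delta$. For example, take $\alpha\ge1$ and
\[
\Omega=\alpha^{3/2},\qquad\varepsilon=1,\qquad\eta=\eta_c,\qquad NU_0=\alpha^3(\kappa+|\Delta|).
\]
Then $\theta\le4\alpha^{-1/2}$, so every order $K$ is reached at sufficiently strong SO coupling. The conditions $|\delta|<\Omega$ and $\theta<\theta_0$ are open, so the states survive small changes of these parameters.

The proof has three steps. We show that $F$ oscillates, that the ground-state energy inherits the oscillations, and that they become wells of $W$.

\medskip\noindent\textbf{Step 1: $F$ changes sign infinitely often for every $g>0$.}
We use Pringsheim's theorem: a power series with nonnegative coefficients and finite radius of convergence is singular at the positive real point of its circle of convergence. The same device is classical for analytic characteristic functions \cite{Lukacs}.

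Near $r=0$, the radial profile $f(r)$ is analytic and even. By Eq.~(\ref{A}), the real function $h(\tau)=f(i\tau)$ solves
\begin{equation}
h''+\frac{h'}{\tau}=gh\,(a-h^2),\qquad a(\tau)=\frac{\mu_g+\tau^2}{g},\qquad h'(0)=0 .
\end{equation}
For $Q=h'^2+\frac g2(h^2-a)^2$ we obtain
\begin{equation}
Q'=-\frac{2h'^2}{\tau}-2\tau(h^2-a)\le2\tau\sqrt{2Q/g}.
\end{equation}
Hence $\sqrt Q\le\sqrt{Q(0)}+\tau^2/\sqrt{2g}$. So $h$ continues as a real-analytic function to all $\tau\ge0$, and
\begin{equation}
h(\tau)^2\le C(1+\tau^2).\label{hb}
\end{equation}
This is where repulsion is essential.

Suppose now that $sF(q)\ge0$ for all $q\ge q_*>0$, with $s=1$ or $s=-1$. Fourier inversion gives $f^2=\rho_<+s\rho_>$, where
\begin{equation}
\rho_<(r)=\int_0^{q_*}F(q)J_0(qr)\frac{q\,dq}{2\pi},\qquad\rho_>(r)=\int_{q_*}^\infty|F(q)|J_0(qr)\frac{q\,dq}{2\pi}.
\end{equation}
The function $\rho_<$ is entire, with $|\rho_<(i\tau)|\le Ce^{q_*\tau}$. Therefore $\rho_>$ is analytic near zero. Since $F$ decays faster than any power, the Taylor coefficients of $\rho_>$ can be computed under the integral. For small $\tau$ this gives
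\begin{equation}
s\,[h(\tau)^2-\rho_<(i\tau)]=\sum_{l\ge0}t_l\tau^{2l},\qquad t_l=\frac{1}{4^l(l!)^2}\int_{q_*}^\infty|F(q)|\,q^{2l+1}\frac{dq}{2\pi}\ge0 .
\end{equation}
The left side is analytic at every $\tau\ge0$. By Pringsheim's theorem, the series converges and the identity holds for all $\tau\ge0$. Summing under the integral and using Eq.~(\ref{hb}),
\begin{equation}
\int_{q_*}^\infty|F(q)|\,I_0(q\tau)\,q\,dq\le Ce^{q_*\tau}.
\end{equation}
The modified Bessel function grows as $I_0(x)\sim e^x/\sqrt{2\pi x}$. Letting $\tau\to\infty$ therefore forces $F=0$ for $q>q_*$. This is impossible for an entire function with $F(0)=1$.

Thus $F$ has infinitely many positive zeros. Between consecutive zeros, $|F|$ has a positive maximum, which is a strict local maximum by analyticity.

\medskip\noindent\textbf{Step 2: the ground-state energy.}
Let $b=\sqrt{\delta^2+\Omega^2}$. We claim that there are constants $C$ and $\omega_0$, depending only on $g$, such that for $\omega\ge\omega_0$ and $b\le\Lambda\omega$,
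\begin{equation}
\big|e(\omega^2)-\omega e_g+Z\big|\le C\Big(\sqrt\omega+\frac{b^2}{\omega}+\omega|\varepsilon-1|\Big),\qquad Z=\frac12\sqrt{\delta^2+\Omega^2F(q)^2},\qquad q=\frac{\alpha}{\sqrt\omega}.\label{energy}
\end{equation}
That an external potential lifts the degeneracy of a SO-coupled gas is known \cite{ZhouCui}. What we need is this error bound for the interacting condensate.

Let $\mathbf r_j=(x_j,y_j)$, $j=1,\dots,M^2$, be the zeros of $w$, and put $\ell=\omega^{-1/4}$. Choose smooth nonnegative cutoffs with $\chi_0^2+\sum_{j\ge1}\chi_j^2=1$ and gradients bounded by $C/\ell$. For $j\ge1$, take $\chi_j=1$ within distance $\ell$ of $\mathbf r_j$ and $\chi_j=0$ beyond distance $2\ell$. In each well, define a spinor $u_j$ by
\begin{equation}
\chi_j\psi=\sqrt\omega\,e^{-i\alpha(x-x_j)\sigma_y/2}\,u_j(\xi),\qquad\xi=\sqrt\omega\,(\mathbf r-\mathbf r_j).\label{gauge}
\end{equation}
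This rotation removes $\alpha$ from the kinetic energy. For $\varepsilon=1$, and with $w$ replaced by $|\mathbf r-\mathbf r_j|^2$, the energy of $\chi_j\psi$ is exactly
\begin{equation}
\mathcal T[u_j]=\omega\mathcal E[u_j]+\int u_j^\dagger Bu_j,\qquad B=\frac\delta2\sigma_y+\frac\Omega2(\sigma_z\cos q\xi_1-\sigma_x\sin q\xi_1).
\end{equation}
The matrix $B$ has norm $b/2$ at every point. Its average $\int f^2B=(\delta\sigma_y+\Omega F\sigma_z)/2$ has eigenvalues $\pm Z$.

\emph{Upper bound.} Let $\zeta$ be a unit eigenvector for $-Z$. In every well take $u_j=\chi_jf\zeta/\|\chi_jf\|$, and set $\psi=0$ elsewhere. The cutoff acts only at $|\xi|\ge\omega^{1/4}$, where $f$ has weight at most $e_g\omega^{-1/2}$. Its squared $\xi$-gradient is $O(\omega^{-1/2})$. Hence $\mathcal T[u_j]\le\omega e_g-Z+C\sqrt\omega$. We also have $w\le|\mathbf r-\mathbf r_j|^2$, and the last term of Eq.~(\ref{E}) is $O(\omega|\varepsilon-1|)$. This proves the upper bound.

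\emph{Lower bound.} For any spinor $u$, normalized or not, Eq.~(\ref{A}) gives the identity
\begin{equation}
\mathcal E[u]=e_g+\mu_g(\|u\|^2-1)+\int u^\dagger Au+\frac g2\int(|u|^2-f^2)^2 .
\end{equation}
Write $u=f\zeta+u_\perp$, where now $\zeta\in\mathbb C^2$ is arbitrary and both components of $u_\perp$ are orthogonal to $f$. Then
\[
\int u^\dagger Au\ge\Lambda\|u_\perp\|^2,\qquad\int u^\dagger Bu\ge-Z|\zeta|^2-b|\zeta|\,\|u_\perp\|-\frac b2\|u_\perp\|^2 .
\]
Using $b\le\Lambda\omega$, minimizing over $\|u_\perp\|$, and noting $|\zeta|\le\|u\|$, we get
\begin{equation}
\mathcal T[u]\ge\omega e_g+\omega\mu_g(\|u\|^2-1)-\Big(Z+\frac{b^2}{2\Lambda\omega}\Big)\|u\|^2 .\label{local}
\end{equation}
The right side is affine in $\|u\|^2$, so we need not know how the atoms are shared among the wells.

Now let $\psi$ be a ground state. The interaction energy density is at least $g|\psi|^4/4$. The upper bound therefore gives $\langle|\psi|^4\rangle\le C\omega$ and $\langle w|\psi|^2\rangle\le C/\omega$. These bounds control four errors.

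First, setting $\varepsilon=1$ changes the energy by at most $C\omega|\varepsilon-1|$.

Second, the localization identity
\[
\langle|\Pi\psi|^2\rangle=\sum_{j\ge0}\langle|\Pi(\chi_j\psi)|^2\rangle-\sum_{j\ge0}\langle|\nabla\chi_j|^2|\psi|^2\rangle
\]
costs at most $C/\ell^2=C\sqrt\omega$. The quartic term can only decrease under localization.

Third, $|\mathbf r-\mathbf r_j|^2\le(1+C\ell^2)w$ on the support of $\chi_j$ for $j\ge1$. Replacing $w$ by the parabola thus costs at most $C\ell^2\omega=C\sqrt\omega$.

Fourth, $w\ge\ell^2/C$ on the support of $\chi_0$. The outer weight $\nu=\langle\chi_0^2|\psi|^2\rangle$ is therefore at most $C\omega^{-1/2}$, and the outer energy is at least $-b\nu/2\ge-C\sqrt\omega$.

Altogether,
\[
e(\omega^2)\ge M^{-2}\sum_{j\ge1}\mathcal T[u_j]-C\big(\sqrt\omega+\omega|\varepsilon-1|\big).
\]
We insert Eq.~(\ref{local}) and use $M^{-2}\sum_{j\ge1}\|u_j\|^2=1-\nu$, together with $\omega\mu_g\nu\le C\sqrt\omega$. This proves Eq.~(\ref{energy}).

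\medskip\noindent\textbf{Step 3: the wells of $W$.}
Choose disjoint closed intervals in $q>0$ around $q_1,\dots,q_K$, such that $q_m$ is the only maximum of $F^2$ on its interval. On these intervals, set
\begin{equation}
\omega=\alpha^2/q^2,\qquad n(q)=\alpha^4/(U_0q^4).
\end{equation}
Constants may now depend on the intervals as well as on $g$.

From Eq.~(\ref{theta}), $\alpha\ge\theta^{-2}$ and $\Omega/\alpha^2\le\theta$, and each term in the square bracket is at most $\theta^2$. For small $\theta$, the hypotheses of Step 2 therefore hold, and the error in Eq.~(\ref{energy}) is $O(\theta\Omega)$. Also $\kappa^2n/\eta^2=O(\theta^2)$, so $n<\eta^2/\kappa^2$.

The inequality $0\le1-\sqrt{1-x}\le x$ gives
\begin{equation}
0\le2\eta\sqrt n-\Gamma(n)\le\frac{2\kappa^2n^{3/2}}{3\eta}=O\Big(\frac{\kappa^2\alpha^6}{NU_0^2}\Big)=O(N\theta\Omega).
\end{equation}
The two large terms of $W$ nearly cancel, and the detuning term is small:
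\begin{equation}
N\omega e_g-2\eta\sqrt n=N\omega e_g\Big(1-\frac{\eta}{\eta_c}\Big)=O(N\theta\Omega),\qquad\Delta n=O\Big(\frac{|\Delta|\alpha^4}{U_0}\Big)=O(N\theta\Omega).
\end{equation}
Inserting these estimates in Eq.~(\ref{W}), we obtain, uniformly on the intervals,
\begin{equation}
W(n(q))=-\frac{N\Omega}{2}\Big[\sqrt{d^2+F(q)^2}+O(\theta)\Big],\qquad d=\delta/\Omega .\label{Wfinal}
\end{equation}

Let $q$ be any minimizer of $W$ on the $m$th interval, and compare it with $q_m$. Since $|d|\le1$ and $|F|\le1$, Eq.~(\ref{Wfinal}) gives $F(q_m)^2-F(q)^2\le C\theta$. Thus $q\to q_m$ uniformly as $\theta\to0$. For small $\theta$, no endpoint is a minimizer, and the stability criterion applies on each of the $K$ disjoint intervals. This proves the main result. $\square$

\medskip
Equation~(\ref{Wfinal}) also shows how the system parameters control the states. The SO coupling sets their photon numbers, which grow as $\alpha^4$. The Raman coupling sets the depth of the wells. Measured from the neighboring zeros of $F$, the depth of the $m$th well is, to leading order,
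\[
\frac N2\Big[\sqrt{\delta^2+\Omega^2F(q_m)^2}-|\delta|\Big].
\]
The Raman detuning therefore makes the wells shallower without moving them at this order.

The mechanism needs SO coupling, Raman coupling and repulsion together. For $\alpha=0$ or $\Omega=0$, the term $Z$ does not depend on $n$. For $g=0$, the form factor $F=e^{-q^2/4}$ is monotone.

The states need not be few-photon states. The rescaling $N\to\lambda N$, $U_0\to U_0/\lambda$, $U\to U/\lambda$, $\eta\to\sqrt\lambda\,\eta$ keeps $g$ and $\theta$ fixed. It multiplies every photon number and every well depth by $\lambda$.

\section{Multi-Stability Analysis of Pseudo-Spin States}\label{sec3}

The stability proved above concerns the atoms and the light jointly, so each $S_m$ also carries stable populations $N_{\uparrow,\downarrow}=N\langle|\psi_{\uparrow,\downarrow}|^2\rangle$. Under the hypotheses of the main result, every member of $S_m$ satisfies
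\begin{equation}
N_{\uparrow,\downarrow}=\frac N2(1\mp P),\qquad P=\frac{F(q_m)^2}{\sqrt{d^2+F(q_m)^2}}+o(1)\qquad(\theta\to0).\label{pop}
\end{equation}
In particular, $P\to|F(q_m)|$ at zero Raman detuning.

To prove this, we hold the lattice depth fixed and regard $e$ and $Z$ as functions of $\Omega$. The ground state at $\Omega$ is a trial state at any other $\Omega'$, so
\[
e(\Omega')\le e(\Omega)-\tfrac12(\Omega'-\Omega)P .
\]
Take $\Omega'=\Omega(1\pm\sqrt\theta)$. Equation~(\ref{energy}) applies at all three values with error $O(\theta\Omega)$, and $0\le\partial_\Omega^2Z\le1/(2\Omega)$. The two signs together give $P=2\partial_\Omega Z+O(\sqrt\theta)$. Since $q\to q_m$ and $F(q_m)\ne0$, Eq.~(\ref{pop}) follows.

The heights of the local maxima of $|F|$ are positive and tend to zero at large $q$. We can therefore choose $K$ maxima of different heights. The leading term of $P$ is strictly increasing in $F^2$, so the $K$ states then have different populations. The pseudo-spin populations are thus multi-stable to every order as well.

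For strong repulsion, both sets of values become explicit. Put $R=(2g/\pi)^{1/4}$ and $\rho(\mathbf z)=R^2f(R\mathbf z)^2$. Then
\begin{equation}
\frac{e_g}{R^2}=\frac1{R^4}\int|\nabla\sqrt\rho|^2+T[\rho],\qquad T[\rho]=\int\Big(|\mathbf z|^2\rho+\frac\pi4\rho^2\Big).
\end{equation}
Let $\rho_{\rm TF}=\frac2\pi(1-|\mathbf z|^2)_+$ be the Thomas-Fermi profile, for which $T[\rho_{\rm TF}]=2/3$. Every normalized $\rho\ge0$ obeys
\begin{equation}
T[\rho]-\frac23=\int(|\mathbf z|^2-1)_+\,\rho+\frac\pi4\int(\rho-\rho_{\rm TF})^2 .
\end{equation}
Smooth trial states approximating $\sqrt{\rho_{\rm TF}}$ show that $e_g/R^2\to2/3$ as $g\to\infty$. Hence $\rho\to\rho_{\rm TF}$ in $L^2$, the known Thomas-Fermi limit \cite{LSY}. Both densities have unit mass and $\rho_{\rm TF}$ has compact support, so the convergence also holds in $L^1$. Therefore, uniformly in $x$,
\begin{equation}
F(x/R)\to\frac{8J_2(x)}{x^2}.
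\end{equation}

Since $(J_2/x^2)'=-J_3/x^2$, the modulus of the limit has strict local maxima at the positive zeros $j_{3,m}$ of $J_3$. By uniform convergence, $|F|$ has local maxima $q_m$ with $Rq_m\to j_{3,m}$. We apply the main result to these, taking first $\theta\to0$ and then $g\to\infty$. This gives
\begin{equation}
n_m\simeq\frac{2g\,\alpha^4}{\pi U_0\,j_{3,m}^4},\qquad P_m\big|_{\delta=0}\simeq\frac{8|J_2(j_{3,m})|}{j_{3,m}^2},\qquad\eta_c\simeq\frac N3\sqrt{\frac{2gU_0}{\pi}} .\label{ladder}
\end{equation}
The ratios of the photon numbers contain no adjustable parameter. With the tabulated Bessel values \cite{AS}, the first four states are
\begin{center}
\begin{tabular}{c|cccc}
$m$ & 1 & 2 & 3 & 4\\\hline
$j_{3,m}$ & 6.380 & 9.761 & 13.015 & 16.223\\
$n_m/n_1$ & 1 & 0.183 & 0.058 & 0.024\\
$P_m$ at $\delta=0$ & 0.059 & 0.021 & 0.010 & 0.006
\end{tabular}
\end{center}

These values have a geometric reading. The rotation in Eq.~(\ref{gauge}) winds the spin into a helix of fixed pitch, while the photon number sets the size of the cloud. The number of turns across the cloud is $Rq_m/\pi\simeq j_{3,m}/\pi$, which approaches $m+5/4$. Passing from one state to the next lowers the photon number, and the cloud expands by about one turn of the helix.

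\section{Conclusion}\label{sec4}

In conclusion, one driven cavity mode and a spin-$1/2$ SO-coupled condensate can support any prescribed number of coexisting stable steady states. This holds for every repulsive interaction strength and with a spin-independent light shift. The states differ in photon number and in spin population. An exact Lyapunov function proves their nonlinear stability without adiabatic elimination or truncation of the atomic modes, and for strong repulsion their values follow the Bessel sequence (\ref{ladder}).

The result is asymptotic. We have not evaluated $\theta_0$, and the higher wells are increasingly shallow. The regime requires $\alpha\gg1$, that is, a Raman wavelength much shorter than the lattice period, so we make no claim about present experiments. We have also not counted the unstable branches or included quantum noise. The switching rates between these states, which would decide their use in multi-level optical switching, remain to be studied.

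\end{document}
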